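\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tu}[1]{\mathbf{#1}}

\title[Bounding the free spectrum without coordinates]{A coordinate-free proof of the
free spectrum bound for nilpotent algebras of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{08A40 (08B20)}
\keywords{nilpotent algebra, supernilpotency, free spectrum, Mal'cev term}

\begin{document}

\begin{abstract}
Let $\A$ be a nilpotent algebra of prime power order $q$ in a congruence modular
variety, with operations of arity at most $m$ and a congruence lattice of height $h$.
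Aichinger proved that $\A$ is $s$-supernilpotent for $s=(m(q-1))^{h-1}$, and that the
logarithm of its free spectrum is a polynomial of degree at most $s$. We give a short
proof that starts from a Mal'cev term and the term condition, and that neither expands
nor decomposes the algebra.
\end{abstract}

\maketitle

\section{Introduction}

For an algebra $\A$ in a congruence modular variety, put $\lambda_1:=1_A$ and
$\lambda_{k+1}:=[1_A,\lambda_k]$. The algebra is \emph{nilpotent} if this series reaches
$0_A$. Its \emph{free spectrum} $f_{\A}$ assigns to $n\in\N=\{1,2,\dots\}$ the number of
$n$-ary term functions of $\A$. Higman \cite{Hi} showed that $\log f_{\A}$ has polynomial
growth when $\A$ is a finite nilpotent group. Building on \cite{VL} and
\cite[Chapter~14]{FM}, Berman and Blok \cite{BB} extended this to those finite nilpotent
algebras of finite type that are direct products of algebras of prime power order. In the
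language of higher commutators \cite{Bu,AM}, such algebras are \emph{supernilpotent}
(Definition~\ref{de:snp}).

Our purpose is a simpler proof of Aichinger's quantitative form of this result. The
\emph{height} of a finite lattice is the largest $h$ for which it contains a chain with
$h+1$ elements.

\begin{thm}[{\cite[Theorem~1.2]{Ai}}]\label{thm:main}
Suppose that $\A$ is nilpotent, lies in a congruence modular variety, and has prime power
order $q>1$. Let $m\in\N$ bound the arities of its fundamental operations, let $h$ be the
height of its congruence lattice, and put
\[
   s:=\big(m(q-1)\big)^{h-1}.
\]
Then $\A$ is $s$-supernilpotent, and some $P\in\R[x]$ of degree at most $s$ satisfies
$f_{\A}(n)=2^{P(n)}$ for all $n\in\N$.
\end{thm}

As in \cite{Ai}, the theorem of Berman and Blok follows with an explicit bound.

\begin{cor}[{\cite[Corollary~1.3]{Ai}}]\label{cor:prod}
Suppose that a finite nilpotent algebra $\A$ in a congruence modular variety is a direct
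product of algebras of prime power order, that $|A|>1$, and that $m\in\N$ bounds the
arities of its fundamental operations. Then both conclusions of Theorem~\ref{thm:main}
hold with $s:=\lfloor (m(|A|-1))^{\log_2|A|-1}\rfloor$.
\end{cor}

The proof in \cite{Ai} expands $\A$ by an elementary abelian group operation that
preserves nilpotency, establishes a normal form in clones of polynomials over a field,
and concludes with results on higher commutators and commutator terms. The closest later
work is due to Kawa{\l}ek and Krzaczkowski \cite[Section~3]{KK}. They decompose $\A$ as an
iterated wreath product of simple affine algebras, take coordinates over $\Z_p$ in every
factor, and bound the degrees of the resulting polynomials layer by layer. They assume
supernilpotency and do not derive Theorem~\ref{thm:main}, but their estimate needs only
nilpotency, and it gives a shorter route to the theorem than \cite{Ai}. An approach through
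the degree of functions between abelian groups was announced in \cite{AiT}.

We keep one idea from \cite{KK}: an operation splits into an additive part, which does not
raise degrees, and a part that depends only on a quotient. We dispense with the wreath
decomposition, the structure of its simple factors, the coordinates, and the
representation by polynomials. In their place we use congruences
$\theta_0\ge\theta_1\ge\cdots$ modelled on the dimension subgroups of Jennings \cite{Je}
(see \cite{MP} for loops). Two elements are $\theta_k$-related if no function $A\to\Z_p$
of degree at most $k$, in a suitable sense, separates them. To move strictly down this
chain, we need just \emph{one} new function, and one character of an abelian $p$-group
provides it (Section~\ref{sec:char}). Each such step multiplies the degree by at most
$m(q-1)$ (Section~\ref{sec:deg}), and there are at most $h$ steps
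(Section~\ref{sec:proofs}).

The proof of Theorem~\ref{thm:main} quotes a single fact, on which \cite{Ai} also relies:
\emph{a nilpotent algebra in a congruence modular variety has a Mal'cev term}, that is,
a term $d$ with $d(x,y,y)=x=d(y,y,x)$ (see \cite[Theorem~6.2]{FM} and
\cite[Theorem~2.7]{Ke}). Everything else is proved below, including the classical lemmas.

\section{Preliminaries on supernilpotency and degree}

A \emph{polynomial function} of $\A$ is a composition of fundamental operations,
projections and constants. Bold lower case letters denote tuples. We use the definition of
supernilpotency from \cite{AM} and \cite[Definition~2.1]{Ai}.

\begin{de}\label{de:snp}
Let $s\in\N$. Take a term function $t$ of $\A$ whose arguments are divided into $s+1$
blocks, and two tuples $\tu a_i^0,\tu a_i^1$ over $A$ for the $i$th block. These data
define a \emph{cube}
\[
  c:\{0,1\}^{s+1}\to A,\qquad
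  c(e_1,\dots,e_{s+1}):=t(\tu a_1^{e_1},\dots,\tu a_{s+1}^{e_{s+1}}).
\]
Write $\tu 1:=(1,\dots,1)\in\{0,1\}^s$. The algebra $\A$ is \emph{$s$-supernilpotent} if
every cube with $c(\tu e,0)=c(\tu e,1)$ for all $\tu e\in\{0,1\}^s\setminus\{\tu 1\}$ also
satisfies $c(\tu 1,0)=c(\tu 1,1)$.
\end{de}

Fix a prime $p$, and let $\Z_p$ be the field with $p$ elements. For $k\in\N_0$, a function
$A^n\to\Z_p$ has \emph{degree at most $k$} if it is a sum of functions each of which
depends on at most $k$ of the $n$ arguments. (This is the absorbing degree of
\cite{AiS}.) Such a bound is preserved by linear combinations, and the bounds add when
functions are multiplied.

\begin{de}
Let $D_k$ be the set of all $g:A\to\Z_p$ such that $g\circ t$ has degree at most $k$ for
every polynomial function $t$ of $\A$, of any arity. Put
\[
   \theta_k:=\{(a,b)\in A^2\mid g(a)=g(b)\text{ for all }g\in D_k\}.
\]
\end{de}

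Thus $D_0\subseteq D_1\subseteq\cdots$ are vector spaces, $D_0$ consists of the constant
functions, and $D_k\cdot D_l\subseteq D_{k+l}$. In particular,
$1_A=\theta_0\ge\theta_1\ge\cdots$.

\begin{lem}\label{lem:theta}
Each $\theta_k$ is a congruence of $\A$. If $s\in\N$ and $\theta_s=0_A$, then $\A$ is
$s$-supernilpotent.
\end{lem}

\begin{proof}
If $g\in D_k$ and $\pi$ is a unary polynomial function, then $g\circ\pi\in D_k$. Hence
every such $\pi$ preserves the equivalence relation $\theta_k$, which is therefore a
congruence.

Let $c$ be a cube defined by $t$, and let $g\in D_s$. Then $g\circ t$ is a sum of
functions each of which ignores one of the $s+1$ blocks. The alternating sum of such a
function over the $2^{s+1}$ choices of tuples vanishes, and so
\[
  \sum_{\tu e\in\{0,1\}^s}(-1)^{e_1+\dots+e_s}
  \big(g(c(\tu e,0))-g(c(\tu e,1))\big)=0 .
\]
If $c(\tu e,0)=c(\tu e,1)$ for all $\tu e\ne\tu 1$, this says that
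$g(c(\tu 1,0))=g(c(\tu 1,1))$. As $g\in D_s$ was arbitrary,
$(c(\tu 1,0),c(\tu 1,1))\in\theta_s=0_A$.
\end{proof}

\section{Preliminaries on nilpotency and the free spectrum}

In this section, $\A$ is a finite nilpotent algebra with a Mal'cev term $d$. For a
congruence $\alpha$, the commutator $[1_A,\alpha]$ is by definition the least congruence
$\beta$ such that
\begin{equation}\label{eq:tc}
  F(\tu u,\tu a)\equiv_\beta F(\tu u,\tu b)\quad\Longrightarrow\quad
  F(\tu v,\tu a)\equiv_\beta F(\tu v,\tu b)
\end{equation}
for all polynomial functions $F$ and all tuples $\tu u,\tu v,\tu a,\tu b$ with
$\tu a\equiv_\alpha\tu b$ componentwise. It is monotone in $\alpha$ and contained in
$\alpha$. If it equals $\alpha$, then $\alpha\le\lambda_k$ for all $k$ by induction. Hence
\begin{equation}\label{eq:drop}
   [1_A,\alpha]<\alpha\quad\text{whenever }\alpha\ne0_A.
\end{equation}

\begin{lem}[cf.\ {\cite[Corollaries~7.4 and~7.5]{FM}}]\label{lem:cancel}
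For all $b,c\in A$, the map $x\mapsto d(x,b,c)$ is injective. All classes of a congruence
of $\A$ have the same size.
\end{lem}

\begin{proof}
Suppose that $d(a,b,c)=d(a',b,c)$, and let $\alpha$ be the congruence generated by
$(a,a')$. Changing $c$ to $b$ by \eqref{eq:tc} gives $(a,a')\in[1_A,\alpha]$, so
$\alpha=0_A$ by \eqref{eq:drop}. The second claim follows because, for any congruence, the
map sends the class of $b$ into the class of $c$.
\end{proof}

The next lemma is the counting argument of \cite{Hi,BB}, arranged as a recursion.

\begin{lem}\label{lem:count}
If $\A$ is $s$-supernilpotent, then some $P\in\R[x]$ of degree at most $s$ satisfies
$f_{\A}(n)=2^{P(n)}$ for all $n\in\N$.
\end{lem}

\begin{proof}
For $r,n\in\N_0$, let $T_{r,n}$ be the set of term functions $t(z,x_1,\dots,x_{r+n})$ that
take the value $z$ whenever $z\in\{x_1,\dots,x_r\}$. It contains the projection $z$. Put
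$\ell_r(n):=\log_2|T_{r,n}|$.

Substituting $z$ for $x_{r+1}$ and renumbering the later variables defines a map
$T_{r,n+1}\to T_{r,n}$. Its fibre over the projection $z$ is $T_{r+1,n}$. Let
$u,v\in T_{r,n}$, and regard them as members of $T_{r,n+1}$ that do not depend on
$x_{r+1}$. Then $t\mapsto d(t,u,v)$ sends the fibre over $u$ into the fibre over $v$, and
it is injective by Lemma~\ref{lem:cancel}. So all fibres have the same size, and
\[
   \ell_r(n+1)-\ell_r(n)=\ell_{r+1}(n).
\]

Now let $t\in T_{s+1,n}$, and fix values of all its arguments. Form a cube by letting, for
$i\le s+1$, the argument $x_i$ take the value of $z$ if $e_i=0$ and its own value if
$e_i=1$. (The remaining arguments join the first block and are kept fixed.) This cube has
the value $z$ at all vertices other than $(\tu 1,1)$, and hence by supernilpotency also at
$(\tu 1,1)$. Thus $t$ is the projection $z$, and $\ell_{s+1}=0$.

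The $(s+1)$st difference of $\ell_0$ therefore vanishes, so $\ell_0$ is given on $\N_0$ by
a polynomial of degree at most $s$. Finally, $\log_2f_{\A}(n)=\ell_0(n-1)$.
\end{proof}

\section{Extending a character to an affine function}\label{sec:char}

Let $\alpha$ be a congruence of $\A$. We call $g:A\to\Z_p$ \emph{$\alpha$-affine} if, for
every polynomial function $f$ and all $(a,b)\in\alpha$, the difference
\[
   g(f(a,\tu y))-g(f(b,\tu y))
\]
does not depend on $\tu y$. If $g$ is $\alpha$-affine, then so is $g\circ\pi$ for every
unary polynomial function $\pi$. The following lemma is the only step in the proof of
Theorem~\ref{thm:main} that needs the order of $\A$ to be a prime power.

\begin{lem}\label{lem:char}
Let $\A$ be a nilpotent algebra with a Mal'cev term $d$ such that $|A|$ is a power of $p$,
and let $\alpha\ne0_A$ be a congruence. Then some $\alpha$-affine function is nonconstant
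on some class of $\alpha$.
\end{lem}

\begin{proof}
Put $\beta:=[1_A,\alpha]$, $\B:=\A/\beta$ and $\zeta:=\alpha/\beta$. Choose $o\in B$, and
let $V$ be its $\zeta$-class. By Lemma~\ref{lem:cancel}, $|V|$ is the quotient of the class
sizes of $\alpha$ and $\beta$, and thus a power of $p$. By \eqref{eq:drop}, $|V|>1$. It
suffices to find a $\zeta$-affine function on $B$ that is nonconstant on $V$, since we can
compose it with the quotient map.

We first verify two classical facts (cf.\ \cite{He,Gu} and \cite[Chapter~5]{FM}). The first
is that every polynomial function $f$ of $\B$ satisfies
\begin{equation}\label{eq:comm}
  f(d(\tu a,\tu b,\tu c))=d(f(\tu a),f(\tu b),f(\tu c))
  \qquad\text{if }\tu a\equiv_\zeta\tu b,
\end{equation}
where $d$ acts on tuples componentwise. Let $z$ be the right hand side, and put
\[
  F(\tu y,\tu x):=d\big(f(d(\tu x,\tu b,\tu y)),\ d(f(\tu x),f(\tu b),f(\tu y)),\ z\big).
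\]
Then $F(\tu b,\tu a)=z=F(\tu b,\tu b)$. So \eqref{eq:tc}, read in $\B$, gives
$F(\tu c,\tu a)=F(\tu c,\tu b)$, and this is \eqref{eq:comm}.

The second is that $u+v:=d(u,o,v)$ makes $V$ an abelian group in which $d(u,v,w)=u-v+w$.
Indeed, $V$ is closed under $d$, the element $o$ is neutral, and \eqref{eq:comm} gives
\[
   d(u,v,w)+d(u',v',w')=d(u+u',v+v',w+w')\quad\text{on }V.
\]
For $v=v'=o$ this reads $(u+w)+(u'+w')=(u+u')+(w+w')$, so $+$ is commutative and
associative. It also gives
$d(u,v,w)+v=d(u+v,v,w)=d(u,o,w)+d(v,v,o)=u+w$, which yields inverses (take $u=w=o$) and
the formula for $d$.

As a nontrivial finite abelian $p$-group, $V$ has a nonzero homomorphism $\chi:V\to\Z_p$.
Choose a representative in each $\zeta$-class, with $o$ representing $V$, and write
$\bar x$ for the representative of the class of $x$. Define
\[
   \rho(x):=d(x,\bar x,o)\in V,\qquad g:=\chi\circ\rho .
\]
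Then $g$ agrees with $\chi$ on $V$, so it is nonconstant there. Let $u,v,w\in B$ with
$u\equiv_\zeta v$. The representative of $d(u,v,w)$ is $\bar w=d(\bar u,\bar v,\bar w)$.
So \eqref{eq:comm} for $f(x,y)=d(x,y,o)$ and the pairs $(u,\bar u)$, $(v,\bar v)$,
$(w,\bar w)$ gives $\rho(d(u,v,w))=d(\rho(u),\rho(v),\rho(w))$. Hence
\begin{equation}\label{eq:aff}
   g(d(u,v,w))=g(u)-g(v)+g(w)\qquad\text{if }u\equiv_\zeta v.
\end{equation}
Finally, for $a\equiv_\zeta b$, any polynomial function $f$ and any tuples $\tu y,\tu y'$,
equation \eqref{eq:comm} gives
\[
   f(a,\tu y')=d\big(f(a,\tu y),f(b,\tu y),f(b,\tu y')\big).
\]
Applying $g$ and using \eqref{eq:aff} shows that $g$ is $\zeta$-affine.
\end{proof}

\section{Bounding the degree of an affine function}\label{sec:deg}

In this section, $\A$ is any algebra with $q$ elements whose fundamental operations have
arity at most $m$, and $k\in\N_0$. We write $\delta_C:A\to\Z_p$ for the characteristic
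function of $C\subseteq A$.

\begin{lem}\label{lem:interp}
If $C$ is a class of $\theta_k$, then $\delta_C\in D_{(q-1)k}$.
\end{lem}

\begin{proof}
All members of $D_k$ are constant on $C$. For each $b\in A\setminus C$, some $g_b\in D_k$
takes a different value at $b$ than on $C$. After subtracting a constant and rescaling,
$g_b$ is $0$ at $b$ and $1$ on $C$. Then $\delta_C=\prod_{b\in A\setminus C}g_b$, and this
product has at most $q-1$ factors.
\end{proof}

\begin{lem}\label{lem:deg}
Let $\alpha$ be a congruence of $\A$ such that $\delta_C\in D_k$ for all classes $C$ of
$\alpha$. Then every $\alpha$-affine function lies in $D_K$, where $K:=\max(1,mk)$.
\end{lem}

\begin{proof}
We show by induction on the construction of a polynomial function $t$ that $g\circ t$ has
degree at most $K$ for \emph{all} $\alpha$-affine $g$. For projections and constants this
holds because $K\ge1$.

Let $t=f(t_1,\dots,t_r)$ with $f$ fundamental, so that $r\le m$, and let $g$ be
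$\alpha$-affine. Fix $o\in A$. The functions $g_j(y):=g(f(o,\dots,o,y,o,\dots,o))$, with
$y$ in position $j$, are $\alpha$-affine. Define $R:A^r\to\Z_p$ by
\begin{equation}\label{eq:split}
   g(f(y_1,\dots,y_r))=\sum_{j=1}^r g_j(y_j)+R(y_1,\dots,y_r).
\end{equation}
Since $g$ is $\alpha$-affine, moving $y_j$ within its $\alpha$-class changes the left hand
side by the same amount as $g_j(y_j)$. So $R$ depends only on the $\alpha$-classes of its
arguments. It is therefore a linear combination of products
$\delta_{C_1}(y_1)\cdots\delta_{C_r}(y_r)$, where $C_1,\dots,C_r$ are classes of $\alpha$.

Now substitute $t_j$ for $y_j$ in \eqref{eq:split}. Each $g_j\circ t_j$ has degree at most
$K$ by induction. Each $\delta_{C_j}\circ t_j$ has degree at most $k$ by assumption, so
$R(t_1,\dots,t_r)$ has degree at most $rk\le K$. Hence $g\circ t$ has degree at most $K$.
\end{proof}

\section{Proofs of the theorem and the corollary}\label{sec:proofs}

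\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebra $\A$ has a Mal'cev term. Let $p$ be the prime dividing $q$. We claim that
\begin{equation}\label{eq:step}
   \theta_k\ne0_A\quad\Longrightarrow\quad\theta_K<\theta_k,
   \qquad\text{where }K:=\max(1,m(q-1)k).
\end{equation}
We have $\theta_K\le\theta_k$ since $K\ge k$. By Lemma~\ref{lem:char}, some
$\theta_k$-affine function separates two $\theta_k$-related elements. By
Lemmas~\ref{lem:interp} and~\ref{lem:deg}, this function lies in $D_K$, so the two elements
are not $\theta_K$-related. This proves \eqref{eq:step}.

Put $M:=m(q-1)$, so that $s=M^{h-1}$. If $\theta_s\ne0_A$, then \eqref{eq:step} gives a
chain
\[
   \theta_0>\theta_1>\theta_M>\theta_{M^2}>\dots>\theta_{M^{h-1}}>0_A
\]
of $h+2$ congruences, which is impossible. Thus $\theta_s=0_A$. By Lemma~\ref{lem:theta},
$\A$ is $s$-supernilpotent, and Lemma~\ref{lem:count} provides $P$.
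\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prod}]
Let $\B$ be one of the nontrivial factors of prime power order. It is nilpotent, because
nilpotency passes to homomorphic images in congruence modular varieties. By
Lemma~\ref{lem:cancel}, the height of its congruence lattice is at most $\log_2|B|$. The
previous proof therefore gives $\theta_s=0_B$ in $\B$, and so $\B$ is $s$-supernilpotent.
The condition in Definition~\ref{de:snp} can be checked in each factor separately. Hence
$\A$ is $s$-supernilpotent, and Lemma~\ref{lem:count} applies.
\end{proof}

\begin{rem}
With fewer factors in Lemma~\ref{lem:interp}, the same argument proves
Theorem~\ref{thm:main} also for $s=m^{h-1}q/p$. This is at most $q^{1+\log_pm}$, the degree
bound reached in \cite[Section~3]{KK}.

To see this, put $k_0:=0$, $k_1:=1$ and $k_{i+1}:=mn_ik_i$ for $i\ge1$, where $n_i$ is the
number of $\theta_{k_i}$-classes inside a $\theta_{k_{i-1}}$-class. Let $C$ be a
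$\theta_{k_i}$-class, contained in the $\theta_{k_{i-1}}$-class $C'$. Then $\delta_C$ is the
product of $\delta_{C'}$ and $n_i-1$ functions $g_b\in D_{k_i}$, one for each other class
inside $C'$. By induction on $i$, we have $\delta_{C'}\in D_{k_i}$ and hence
$\delta_C\in D_{n_ik_i}\subseteq D_{k_{i+1}}$. By Lemmas~\ref{lem:char} and~\ref{lem:deg},
the congruences $\theta_{k_i}$ decrease strictly until they first reach $0_A$, at some index
$l\le h$. Since $n_1\cdots n_l=q$ and $n_l\ge p$, we obtain
$k_l=m^{l-1}n_1\cdots n_{l-1}\le m^{h-1}q/p$. Lemmas~\ref{lem:theta} and~\ref{lem:count}
now apply as before.
\end{rem}

\end{document}
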